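\documentclass[onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{thA}{Theorem \ref{th:upperB}}
\newtheorem*{thB}{Theorem \ref{th:upperA}}
\newtheorem*{thC}{Theorem \ref{th:lowerA}}
\newtheorem*{thD}{Theorem \ref{th:four}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\eq}{\triangleq}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rates of Separable Codes over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $q$-ary code is \textit{$s$-separable} for a noiseless multiple-access channel (MAC) if the channel output determines the set of $s$ transmitted codewords. We study the rate of such codes for fixed $s$ and $q\to\infty$. For the $A$--MAC, which outputs the set of input symbols, we prove that the rate is asymptotic to $\ln q/\lceil s/2\rceil$ for every $s\ge3$ except possibly $s=4$, and that random coding is suboptimal for every even $s\ge4$. For the $B$--MAC, which outputs their multiset, we improve the upper bound of D'yachkov, Polyanskii, Vorobyev and Shchukin for every $s\ge4$. The new bound shows that the coefficient of $\ln q$ is $\frac12+\frac1{4s}+O(s^{-3/2})$, and it is exact when $s$ is a power of two.
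\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{hang} and Wolf~\cite{cw81} proposed two noiseless models for $s$ users sharing $q$ frequencies. In the $A$--MAC the receiver learns which frequencies are occupied. In the $B$--MAC it also learns how many users occupy each of them. A $q$-ary code of length $N$ and size $t>2s$ is called
\begin{itemize}
\item \textit{$s$-separable for the $A$--MAC} if any two different sets of exactly $s$ codewords show different \textit{sets} of symbols in some coordinate;
\item \textit{$s$-separable for the $B$--MAC} if any two different sets of exactly $s$ codewords show different \textit{multisets} of symbols in some coordinate.
\end{itemize}
Writing $t^{(A)}(s,q,N)$ for the largest size of a code of the first kind, put
$$
R^{(A)}(s,q)\eq\varlimsup_{N\to\infty}\frac{\ln t^{(A)}(s,q,N)}{N}.
$$
The rate $R^{(B)}(s,q)$, and the rate $R^{(f)}(s,q)$ for a channel whose output is any symmetric function $f$ of the $s$ inputs, are defined in the same manner. This paper concerns the behavior of these rates as $q\to\infty$.

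\subsection{Related Work}

The problem was posed by D'yachkov, Polyanskii, Vorobyev and Shchukin~\cite{dpvs}. They proved that, for fixed $s\ge2$ and $q\to\infty$,
\begin{gather}
\frac{2}{s+1}\ln q\,(1+o(1))\le R^{(A)}(s,q)\le\frac2s\ln q,\label{oldA}\\
\frac{s}{2s-1}\ln q\,(1+o(1))\le R^{(B)}(s,q)\le
\begin{cases}
\frac{s+1}{2s}\ln q,& s\text{ odd},\\
\frac{s+2}{2(s+1)}\ln q,& s\text{ even}.
\end{cases}\label{oldB}
\end{gather}
Both lower bounds come from random coding. For $s=2$ these inequalities give the value $\frac23\ln q\,(1+o(1))$ for both channels. For each $s\ge3$ they leave a gap, and we know of no later improvement in this regime.

More is known when all sets of \textit{at most} $s$ codewords must be distinguished~\cite{cm11}. For $s\ge3$ the $A$--MAC rate is then asymptotic to $\ln q/(s-1)$~\cite{gg14,b15}. See~\cite{fr13,lsz26} for the corresponding hypergraph problem and~\cite{ygz26} for a recent generalization. These results do not determine $R^{(A)}(s,q)$, which is about twice as large.

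The $B$--MAC problem resembles that of sparse parity-check matrices in which any $2s$ columns are independent. For such matrices Lefmann, Pudl\'ak and Savick\'y~\cite{lps97} proved an upper bound matching the random construction when $s$ is a power of two; see also~\cite{l05}. Naor and Verstra\"ete~\cite{nv08} treated general $s$ by means of cycles in graphs, which is also the method behind the upper bound in~\eqref{oldB}. Our Theorem~\ref{th:upperB} applies repeated pairing, in the spirit of~\cite{lps97} and of the generalized birthday algorithm~\cite{w02}, to paths in the graph of~\cite{dpvs}. For $s$ a power of two it is the analogue of the theorem of~\cite{lps97}, and the new point is the treatment of all other $s$.

Our construction for the $A$--MAC has two known ingredients. The first is Behrend's restriction to a sphere~\cite{b46}, in the form of prescribing all inner products, as was done by Gowers and Janzer~\cite{gj20}. Behrend-type sets were used for union-free hypergraphs in~\cite{fr13}. The second is the expander construction of Alon, Edmonds and Luby~\cite{ael95}, which is known to carry local properties and the subspace design property from short codes to long ones~\cite{js25,ggh26}.

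\subsection{Outline}

Section~\ref{sec:statement} fixes the notation. Section~\ref{sec:upper} contains the upper bounds, and Section~\ref{sec:lower} the construction. The two questions that we leave unanswered are stated in Section~\ref{sec:open}. Put
\begin{equation}\label{defD}
D(s)\eq\max\left\{(2^{h+1}-1)\,\ell\;:\;h\ge0,\ \ell\ge1\text{ odd},\ 2^h\ell\le s\right\}.
\end{equation}
Our results are the following.

\begin{thA}
For all $s\ge2$, $q\ge2$ and every symmetric $f$,
$$R^{(f)}(s,q)\le R^{(B)}(s,q)\le\frac{D(s)+1}{2D(s)}\ln q .$$
\end{thA}

\begin{thB}
For all $s\ge2$ and $q\ge2$, we have $R^{(A)}(s,q)\le\ln q/\lceil s/2\rceil$.
\end{thB}

\begin{thC}
For every even $s\ge6$ and $q\to\infty$, we have $R^{(A)}(s,q)\ge\frac2s\ln q\,(1+o(1))$.
\end{thC}

\begin{thD}
As $q\to\infty$, we have $R^{(A)}(4,q)\ge\frac49\ln q\,(1+o(1))$.
\end{thD}

Theorems~\ref{th:upperA} and~\ref{th:lowerA}, with the lower bound in~\eqref{oldA} for odd $s$, give

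\begin{corol}\label{cor:A}
For every $s\ge3$, $s\ne4$,
$$
\lim_{q\to\infty}\frac{R^{(A)}(s,q)}{\ln q}=\frac1{\lceil s/2\rceil}.
$$
\end{corol}

Thus the lower bound in~\eqref{oldA} is the true value for odd $s$, while the upper bound is the true value for even $s\ge6$. Table~\ref{tab} compares the old and the new bounds.

\begin{table}[ht]
\centering
\caption{Bounds on the coefficient of $\ln q$ as $q\to\infty$}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|ccccccc|}
\hline
\multicolumn{1}{|c|}{$s$}&3&4&5&6&7&8&12\\
\hline
$A$--MAC, lower bound~\eqref{oldA}&1/2&2/5&1/3&2/7&1/4&2/9&2/13\\
$A$--MAC, upper bound~\eqref{oldA}&2/3&1/2&2/5&1/3&2/7&1/4&1/6\\
$A$--MAC, this paper&1/2&[4/9,\,1/2]&1/3&1/3&1/4&1/4&1/6\\
\hline
$B$--MAC, lower bound~\eqref{oldB}&3/5&4/7&5/9&6/11&7/13&8/15&12/23\\
$B$--MAC, upper bound~\eqref{oldB}&2/3&3/5&3/5&4/7&4/7&5/9&7/13\\
$B$--MAC, Theorem~\ref{th:upperB}&2/3&4/7&4/7&5/9&5/9&8/15&11/21\\
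\hline
\end{tabular}
\end{table}

\section{Statement of the Problem}\label{sec:statement}

\subsection{Notations}

We write $[N]=\{1,\dots,N\}$ and let $\A_q$ be an alphabet of size $q$. A code is a set $X\subseteq\A_q^N$ of size $t$. (A separable code cannot contain repeated codewords.) The coordinates of a codeword $x=(x_1,\dots,x_N)$ are also called \textit{rows}. The maximal size of a separable code is nondecreasing in $q$ and in $N$.

For a subspace $W\subseteq\mathbb R^n$ and $T\subseteq[n]$, the projection of $W$ on the coordinates in $T$ is $W|_T$. For a finite set $P$ of points in a vector space, $W_P$ is the span of their differences and $d_P\eq\dim W_P$. A \textit{line} is a one-dimensional subspace.

\subsection{Obstructions to Separability}

\begin{definition}
A pair of different $s$-subsets $E_1,E_2\subseteq X$ is \textit{bad} if $\{x_i:x\in E_1\}=\{x_i:x\in E_2\}$ for all $i\in[N]$.
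\end{definition}

A code is $s$-separable for the $A$--MAC exactly when it has no bad pair.

\begin{definition}
A \textit{signed set} is a function $\chi:X\to\{0,1,-1\}$, and its \textit{size} is the size of its support. Its \textit{boundary} is the array
$$
\partial\chi(i,a)\eq\sum_{x\in X:\,x_i=a}\chi(x),\qquad i\in[N],\ a\in\A_q.
$$
A nonzero signed set with zero boundary is a \textit{trade}.
\end{definition}

A trade has equally many positive and negative codewords. If its size is at most $2s$, we can add the same further codewords to both parts and obtain two $s$-sets with equal multisets in all rows. Hence an $s$-separable code for the $B$--MAC has no trade of size at most $2s$.

\section{Combinatorial Upper Bounds}\label{sec:upper}

\subsection{Upper Bound on $R^{(B)}(s,q)$}

\begin{theorem}\label{th:upperB}
For all $s\ge2$, $q\ge2$ and every symmetric $f$,
$$R^{(f)}(s,q)\le R^{(B)}(s,q)\le\frac{D(s)+1}{2D(s)}\ln q .$$
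\end{theorem}

The upper bound in~\eqref{oldB} has the same form, with $D(s)$ replaced by $s$ for odd $s$ and by $s+1$ for even $s$. Since $D(s)\ge3\lfloor s/2\rfloor$, Theorem~\ref{th:upperB} is strictly stronger for all $s\ge4$.

\begin{corol}\label{cor:B}
For fixed $s\ge2$ and $q\to\infty$,
$$
\frac12+\frac1{4s-2}-o(1)\le\frac{R^{(B)}(s,q)}{\ln q}\le\frac12+\frac1{4s-6\sqrt s+4}.
$$
If $s$ is a power of two, then $R^{(B)}(s,q)\sim\frac{s}{2s-1}\ln q$.
\end{corol}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The lower bound is that of~\eqref{oldB}. If $s$ is a power of two, then $D(s)=2s-1$. In general, take a power of two $a\in[\sqrt s/2,\sqrt s]$ and let $s'=a\lfloor s/a\rfloor\ge s-a+1$. The odd part $\ell$ of $s'$ is at most $s/a$. Therefore $D(s)\ge2s'-\ell\ge2s+2-2a-s/a\ge2s+2-3\sqrt s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upperB}]
A symmetric function depends only on the multiset of its arguments, which gives the first inequality. For the second we use only the absence of trades of size at most $2s$. This property is preserved when $s$ decreases, so we may assume that $s=2^h\ell$ with $\ell$ odd. Put $D=2s-\ell$. It suffices to consider lengths $N=2Dn$ and to obtain a contradiction from
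$$
t\ge c\,q^{M},\qquad M\eq(D+1)n,
$$
where $c\ge16$ is a sufficiently large constant depending only on $s$.

Partition the rows into sets $S_0,\dots,S_h$ with $|S_j|=2sn/2^j$. These sizes add up to $N$. Call one half of the rows of each $S_j$ \textit{left} and the other half \textit{right}. As in~\cite{dpvs}, regard a codeword as an edge joining its left half to its right half. We get a bipartite graph with $t$ edges and $q^{Dn}$ vertices on each side.

Give the edges of a path or a cycle alternating signs, beginning with plus. A cycle becomes a trade, so the graph has no cycle of length at most $2s$. A path of odd length with left end $u$ and right end $v$ has the same boundary as the single word $(u,v)\in\A_q^N$, which we call its \textit{end word}.

For $0\le j<h$, a \textit{$j$-collision} is a path of positive even length at most $2(\ell-1)$ whose two ends agree on those rows of $S_j$ that belong to their side. Its \textit{kind} consists of $j$, the side of its ends, and its length. There are at most $2h\ell\le2s$ kinds.

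\textit{Case 1: there are at least $t/(8s^2)$ edge-disjoint collisions of one kind.}
Say that a family of signed sets has \textit{width} $L$ if there are rows $i_1,\dots,i_L$ and signs $\sigma_1,\dots,\sigma_L$, common to the family, such that each member has boundary $\sum_\nu\sigma_\nu\mathbf 1_{(i_\nu,a_\nu)}$ for some \textit{label} $(a_1,\dots,a_L)\in\A_q^L$. Our collisions form a family with disjoint supports and of width
$$
L_0=2(Dn-sn/2^j)\le2(D-2\ell)n.
$$

Given a family $\F$ with disjoint supports and of width $L$, sort its members by the first $\min(L,M)$ symbols of their labels. Pair up the members within each class, and replace each pair by its difference. The result has disjoint supports, at least $(|\F|-q^M)/2$ members, and width $\max\{2(L-M),0\}$. So the quantity $2M-L$ doubles at every step until the width is zero. We have
$$
2^h(2M-L_0)\ge2^h\cdot4\ell n=4sn\ge2M.
$$
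Hence the width is zero after $h$ steps. The family is still nonempty if $c$ is large, and its members are trades of size $2^h\cdot2(\ell-1)<2s$ or less. This is a contradiction.

\textit{Case 2: there is no such family.}
For each kind, delete the edges of a maximal edge-disjoint family of collisions. At most $t/2$ edges are lost, and no collision remains. Next, repeatedly delete vertices of degree less than $t/(8q^{Dn})$, losing at most $t/4$ more edges. Let $\F_0$ be the set of paths of length $\ell$ in the remaining graph, each read from its left end. As there are no short cycles,
$$
|\F_0|\ge\frac t4\left(\frac{cq^n}8-1\right)^{\ell-1}\ge\frac c4\,q^{(D+\ell)n}=\frac c4\,q^{2sn}.
$$

We need the following fact.
\begin{quote}
$(*)$ For $j<h$, a path in $\F_0$ is determined by a position $\nu$, its $\nu$th edge, and the restriction of its end word to $S_j$.
\end{quote}
Indeed, take two paths with the same data and follow them from the common edge towards their left ends. Both segments start at the same vertex and have length at most $\ell-1$. If their ends differ, their union contains a $j$-collision. If their ends coincide but the segments differ, it contains a short cycle. So the segments coincide, and the same holds for the segments leading to the right ends.

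We now construct $\F_1,\dots,\F_h$. A member of $\F_j$ is an ordered list of $2^j$ edge-disjoint paths from $\F_0$, each taken with a sign that depends only on its place in the list. The resulting signed set has zero boundary on $S_0\cup\dots\cup S_{j-1}$, and no path occurs in two members of $\F_j$. The \textit{key} of a member is the list of restrictions to $S_j$ of its end words. There are $q^{2^j|S_j|}=q^{2sn}$ possible keys.

Let $j<h$. By $(*)$, an edge lies in at most $2^j\ell\le s$ members with a given key. So a member shares edges with at most $s^2$ members having its key, itself included. Within each key, greedily form pairs of edge-disjoint members. At most $s^2$ members stay unpaired. The differences of the pairs form $\F_{j+1}$, and $|\F_{j+1}|\ge(|\F_j|-s^2q^{2sn})/2$. For large $c$ we obtain
$$
|\F_h|>2^s\,s!\;q^{2sn}.
$$

Every member of $\F_h$ gives a signed set of size $s$, and at most $s!$ members give the same one. Assign independent random signs to all codewords. A member is consistent with these signs with probability $2^{-s}$. So for some assignment there are more than $q^{2sn}$ different consistent signed sets. Two of them, $\chi\ne\chi'$, come from members with the same key. By consistency $\chi-\chi'$ takes values in $\{0,1,-1\}$, and its boundary vanishes on all of $S_0,\dots,S_h$. It is a trade of size at most $2s$, a contradiction.
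\end{proof}

\subsection{Upper Bound on $R^{(A)}(s,q)$}

\begin{theorem}\label{th:upperA}
For all $s\ge2$ and $q\ge2$, we have $R^{(A)}(s,q)\le\ln q/\lceil s/2\rceil$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:upperA}]
Let $k=\lceil s/2\rceil$, and split the rows into $k$ blocks of at most $\lceil N/k\rceil$ rows. Suppose that $t>2kq^{\lceil N/k\rceil}$. Whenever some value of some block is taken by only one or two of the remaining codewords, delete them. Each value of each block causes at most one deletion step, so some codewords survive. Every survivor shares each of its blocks with at least two other survivors.

Take survivors $x\ne y$ with the same first block. For each other block choose two codewords outside $\{x,y\}$, possibly equal, one coinciding with $x$ on that block and one coinciding with $y$. We have chosen at most $2k-2\le s-1$ codewords. Extend them to an $(s-1)$-set $Z$ that avoids $x$ and $y$. Then $Z\cup\{x\}$ and $Z\cup\{y\}$ form a bad pair.
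\end{proof}

\section{Lower Bounds for the $A$--MAC}\label{sec:lower}

For even $s$, the bad pairs that limit random coding contain three codewords agreeing pairwise on disjoint sets of rows. In Section~\ref{sec:inner} we build a short code in which such triangles are restricted by an orthogonality relation. In Section~\ref{sec:templates} we show that the agreement pattern of a bad pair cannot be realized in this code, with one exception for $s=4$. Section~\ref{sec:long} passes to long codes, and Section~\ref{sec:four} deals with the exception.

Throughout this section $s=2k\ge4$. We put $b\eq(2s)^{2s}$, which bounds the number of partitions of a set with at most $2s$ elements, and $c\eq2sb$.

\subsection{The Inner Code}\label{sec:inner}

\begin{lemma}\label{lem:generic}
For $1\le r<n$ there is an integer $n\times r$ matrix $G$, any $r$ rows of which are independent, whose column space $V\subseteq\mathbb R^n$ has the following property. If $W\subseteq V$ is a subspace of dimension $d$, the sets $T_1,T_2,\ldots\subseteq[n]$ are disjoint, and $\rho_j=\dim W|_{T_j}$, then
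\begin{equation}\label{generic}
\sum_j(d-\rho_j)(|T_j|-\rho_j)\le d(r-d).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Fix $d$, nonempty disjoint sets $T_j$, and numbers $\rho_j\le\min(d,|T_j|)$ that violate~\eqref{generic}. Let $U\subseteq\mathbb C^r$ have dimension $d$. Consider the complex matrices $G$ for which $(GU)|_{T_j}$ has dimension at most $\rho_j$ for all $j$. They are described by rank conditions on disjoint blocks of an $n\times d$ matrix, so they form a variety whose codimension is the left side of~\eqref{generic}. The subspaces $U$ form a variety of dimension $d(r-d)$. Hence the matrices $G$ that satisfy these conditions for some $U$ lie in a proper algebraic subset.

There are finitely many choices of $d$, $T_j$ and $\rho_j$, and finitely many $r\times r$ minors. Some integer matrix lies outside all the corresponding proper algebraic subsets.
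\end{proof}

In particular, a nonzero vector of $V$ has fewer than $r$ zero coordinates.

For an integer $g\ge2$, consider the $r\times g$ matrices $M$ with entries in $\{0,\dots,g-1\}$. The product $MM^{\top}$ takes at most $g^{3r^2}$ values. Fix the most frequent value, and let the \textit{inner code} $\C$ consist of the corresponding $n\times g$ matrices $GM$. The $n$ symbols of an inner codeword are its rows, and they belong to an alphabet of size $q_0$, where
\begin{equation}\label{innersize}
|\C|\ge g^{rg-3r^2},\qquad q_0=(c_Gg)^g,
\end{equation}
and the integer $c_G$ depends only on $G$. All columns of inner codewords lie in $V$, so two different inner codewords agree in fewer than $r$ rows. Moreover, the inner product of rows $i$ and $j$ is the same in all inner codewords.

The next lemma is the only place where equal inner products of different rows are used. The bilinear form in its proof is the Wall form of an isometry~\cite{wall}.

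\begin{lemma}\label{lem:wall}
Let $x,x',z\in\C$, and let $W$ be the column space of $x-x'$. If $z$ agrees with $x$ in the rows of $T$ and with $x'$ in the rows of $T'$, then
$$\dim W|_T+\dim W|_{T'}\le\dim W.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:wall}]
The three dimensions are the ranks of the rows of $x-x'$ indexed by $T$, by $T'$ and by $[n]$. So it is enough to show that the first two row spans meet only in zero. Let $\alpha,\beta\in\mathbb R^n$ be row vectors supported on $T$ and $T'$, respectively, with $v\eq\alpha(x-x')=\beta(x-x')$. Since $xx^{\top}=zz^{\top}$,
$$
\langle\alpha x,\beta x\rangle=\langle\alpha z,\beta z\rangle=\langle\alpha x,\beta x'\rangle,
$$
that is, $\langle\alpha x,v\rangle=0$. Since $xx^{\top}=x'x'^{\top}$, we also have $|\alpha x|^2=|\alpha x'|^2=|\alpha x-v|^2=|\alpha x|^2+|v|^2$. Thus $v=0$.
\end{proof}

\subsection{Templates}\label{sec:templates}

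\begin{definition}
A \textit{template} on a set $Q$, $|Q|\le2s$, is a list $(\pi_i)_{i\in I}$ of partitions of $Q$. A \textit{realization} of it consists of a map $\phi:Q\to\C$ and an injection $\iota:I\to[n]$ such that $\phi(p)$ and $\phi(p')$ agree in row $\iota(i)$ whenever $p$ and $p'$ are in the same class of $\pi_i$. The template is \textit{faithful} if any two different points of $Q$ have different images in some realization.
\end{definition}

In a faithful template, two different points share a class for fewer than $r$ indexes $i$.

\begin{proposition}\label{prop:local}
Let $E_1\ne E_2$ be $s$-sets and $Q=E_1\cup E_2$. Suppose that a faithful template on $Q$ has $|I|>k(r+c)$, and that every class of every $\pi_i$ meets both $E_1$ and $E_2$. Then $s=4$ and $E_1\cap E_2=\emptyset$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Put
$$
Z=E_1\cap E_2,\quad P_1=E_1\setminus Z,\quad P_2=E_2\setminus Z,\quad P=P_1\cup P_2,\quad m=|P_1|=|P_2|.
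$$
For $p\in P$ and $i\in I$, choose a point $f_p(i)$ in the $\pi_i$-class of $p$, taking it from $E_2$ if $p\in P_1$ and from $E_1$ if $p\in P_2$. Then $f_p(i)\ne p$, and $f_p$ takes each value fewer than $r$ times.

\begin{lemma}\label{lem:split}
Let $p,p'\in P$ be different, and let $Y\subseteq Q\setminus\{p,p'\}$ satisfy $|Y|\le2k$, $f_p(I)\subseteq Y\cup\{p'\}$ and $f_{p'}(I)\subseteq Y\cup\{p\}$. Then there are disjoint sets $H_{pp'},H_{p'p}\subseteq Y$ such that $f_p(i)\notin H_{pp'}$ for fewer than $r$ indexes $i$, and $f_{p'}(i)\notin H_{p'p}$ for fewer than $r$ indexes $i$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Fix a realization with $\phi(p)\ne\phi(p')$ and identify $I$ with $\iota(I)$. Let $W$ be the column space of $\phi(p)-\phi(p')$, and let $d=\dim W\ge1$. Write $Y=\{z_1,\dots,z_{2k}\}$, adding dummy elements if necessary. We have two partitions of $I$:
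$$
S=f_p^{-1}(p'),\quad T_j=f_p^{-1}(z_j)\qquad\text{and}\qquad S'=f_{p'}^{-1}(p),\quad T'_j=f_{p'}^{-1}(z_j).
$$
The space $W$ vanishes on $S$ and on $S'$. Put $\rho_j=\dim W|_{T_j}$, $\rho'_j=\dim W|_{T'_j}$ and $u_j=\rho_j/d$. By Lemma~\ref{lem:wall}, $\rho'_j\le(1-u_j)d$. Order the points so that $u_1\le\dots\le u_{2k}$, and set
$$
\alpha=\sum_{j\le k}u_j,\qquad\alpha'=\sum_{j>k}(1-u_j).
$$
We claim that $\alpha<1$ and $\alpha'<1$.

Suppose first that $\alpha'\ge\max(\alpha,1)$. Let $e_j=|T_j|-\rho_j\ge0$. Since $|T_j|<r$, the vectors of $V$ that vanish on $T_j$ form a space of dimension $r-|T_j|$. Those in $W$ form a space of dimension $d-\rho_j$. Hence $e_j\le r-d$. Also, \eqref{generic} applied to $S,T_1,\dots,T_{2k}$ gives
$$
|S|+\sum_j(1-u_j)e_j\le r-d.
$$
Let $v=1-u_{k+1}$. Then $0<v\le1$, while $1-u_j\ge v$ for $j\le k$ and $1-u_j\le v$ for $j>k$. Therefore
\begin{align*}
v\Big(|S|+\sum_je_j\Big)&\le|S|+\sum_j(1-u_j)e_j+\sum_{j>k}\big(v-(1-u_j)\big)e_j\\
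&\le(r-d)(1+kv-\alpha')\le kv(r-d).
\end{align*}
In addition, $\sum_j\rho_j=d(k+\alpha-\alpha')\le kd$. It follows that $|I|=|S|+\sum_j(e_j+\rho_j)\le kr$, a contradiction.

If $\alpha\ge\max(\alpha',1)$, use the second partition and $e'_j=|T'_j|-\rho'_j\le r-d$. Now $|S'|+\sum_ju_je'_j\le r-d$ and $\sum_j\rho'_j\le d(k+\alpha'-\alpha)\le kd$. The same computation with $v=u_k$ again gives $|I|\le kr$. This proves the claim.

Since $\sum_{j\le k}\rho_j<d$, a nonzero vector of $W$ vanishes on $S\cup T_1\cup\dots\cup T_k$. So this union has fewer than $r$ elements. Likewise $\sum_{j>k}\rho'_j<d$, so $S'\cup T'_{k+1}\cup\dots\cup T'_{2k}$ has fewer than $r$ elements. Take $H_{pp'}=\{z_{k+1},\dots,z_{2k}\}$ and $H_{p'p}=\{z_1,\dots,z_k\}$, with the dummy elements removed.
\end{proof}

Recall that $|I|>kr$ and that $f_p$ takes each value fewer than $r$ times. The sets given by Lemma~\ref{lem:split} therefore satisfy
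\begin{equation}\label{sizes}
|H_{pp'}|\ge k,\qquad|H_{pp'}\cap H_{pp''}|\ge k-1.
\end{equation}
If the lemma applies to all pairs from three points $p,p',p''$, then the three intersections
\begin{equation}\label{three}
H_{pp'}\cap H_{pp''},\qquad H_{p'p}\cap H_{p'p''},\qquad H_{p''p}\cap H_{p''p'}
\end{equation}
are pairwise disjoint. This settles most cases.
\begin{itemize}
\item If $m=1$, take $Y=Z$. Then~\eqref{sizes} gives $2k\le|Z|=2k-1$, which is false.
\item If $m=2$, take three points of $P$, and for each pair let $Y$ consist of the other $2k$ points of $Q$. The sets~\eqref{three} avoid all three points. So $3(k-1)\le2k-1$, and $k=2$.
\item If $m\ge3$, take three points of $P_1$ and $Y=E_2$. Then $3(k-1)\le2k$, and $k\le3$.
\end{itemize}
It remains to exclude $k=3$ with $m\ge3$, and $k=2$ with $m\in\{2,3\}$. For this we use a subspace design inequality.

\begin{lemma}\label{lem:design}
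The set $Q$ can be identified with a set of distinct points on a Euclidean sphere so that the following holds. Let $K_i$ be spanned by the differences of points in a common class of $\pi_i$. Then, for every subspace $W\subseteq W_Q$,
\begin{equation}\label{design}
\frac1{r+c}\sum_{i\in I}\dim(K_i\cap W)\le\dim W.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
Take finitely many realizations that together separate all pairs of points. Identify $p$ with the list of all columns of all its images $\phi(p)$. This is a vector in a direct sum of copies of $V$, and its norm does not depend on $p$.

For a subspace $W$ of this sum, let $W^{(\nu)}\subseteq V$ be the space of $\nu$th components of those vectors of $W$ whose earlier components are zero. Then $\dim W=\sum_\nu\dim W^{(\nu)}$.

Fix $W\subseteq W_Q$ and $\nu$, and put $d=\dim W^{(\nu)}\le2s$. Let $\iota$ be the injection of the realization that supplies the $\nu$th component. For a partition $\pi$ put $T_\pi=\iota(\{i:\pi_i=\pi\})$ and $\rho_\pi=\dim W^{(\nu)}|_{T_\pi}$. If $\pi_i=\pi$, then $(K_i\cap W)^{(\nu)}$ is a subspace of $W^{(\nu)}$ that vanishes on $T_\pi$. By~\eqref{generic},
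$$
\sum_{i\in I}\dim(K_i\cap W)^{(\nu)}\le\sum_\pi|T_\pi|(d-\rho_\pi)\le d(r-d)+bd^2\le d(r+c).
$$
Summation over $\nu$ gives~\eqref{design}.
\end{proof}

Give every index $i$ the \textit{weight} $1/(r+c)$. The total weight is $\omega>k$. By~\eqref{design}, the indexes with $K_i\cap W\ne0$ have weight at most $\dim W$.

Every class of $Q$ modulo $K_i$ meets both $E_1$ and $E_2$, so there are at most $s$ classes. Call a point of $P$ \textit{lonely} for $i$ if it is congruent modulo $K_i$ to no other point of $P$. Different lonely points are congruent to different points of $Z$, so there are at most $s-m$ of them. In the remaining cases $2m>s-m$. Hence
\begin{equation}\label{dP}
K_i\cap W_P\ne0\ \text{ for all }i,\qquad\text{and so}\qquad d_P>k.
\end{equation}

\textit{The case $k=3$, $m\ge3$.}
As there are at most six classes, $\dim K_i\ge d_Q-5$. By~\eqref{design}, $3(d_Q-5)<d_Q$, so $d_Q\le7$.

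We first show that at most one line occurs among the spaces $K_i$. Suppose that two different lines $L_1,L_2$ occur, and let $U=L_1+L_2$. If $x\in P_1$, then $x+L_1$ and $x+L_2$ contain two different points of $E_2$. Either both lie in $Z\subseteq E_1$, or one lies in $P_2$ and the same argument applies to it. By symmetry, every class modulo $U$ that meets $P$ contains at least two points of $E_1$ and at least two of $E_2$. By~\eqref{dP}, at least three classes meet $P$. So there are exactly three, they exhaust $Q$, and $d_Q=4$.

Since $2\omega>6$, inequality~\eqref{design} for $W_Q$ now shows that the indexes with $\dim K_i=1$ have weight greater than $2$. So one of these lines, say $L_3$, is not contained in $U$. Each of the three classes contains a point $p\in P$, and $p+L_3$ contains a point of another class. Hence all three classes merge modulo $U+L_3$, and $d_Q\le3$. This is a contradiction.

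Thus the indexes with $\dim K_i=1$ have weight at most $1$, and $d_Q\ge2\omega-1>5$. Call $i$ \textit{tight} if $\dim K_i=d_Q-5$. For tight $i$ there are exactly six classes modulo $K_i$. They are affinely independent, and each contains exactly one point of $E_1$ and one of $E_2$. So the points of $Z$ form classes of their own, congruence modulo $K_i$ is a perfect matching between $P_1$ and $P_2$, and
$$
K_i\subseteq W_P,\qquad d_P=\dim K_i+m-1.
$$

Let $d_Q=6$. Since $2\omega>6$, some $K_i$ is a line $L$. This index is tight, so $d_P=m$. The set $P$ consists of $m$ pairs, which are affinely independent points modulo $L$. Consider any $j$ with $L\not\subseteq K_j$. At most $6-m\le3$ points are lonely for $j$, so at most one pair consists of two lonely points. Each other pair contains a point congruent modulo $K_j$ to a point of a different pair. By the independence of the pairs, $\dim(K_j\cap W_P)\ge(m-1)/2\ge1$. The indexes with $L\subseteq K_j$ have weight at most $1$. So the left side of~\eqref{design} for $W_P$ is at least $1+(\omega-1)(m-1)/2>m$, a contradiction.

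Let $d_Q=7$. Now $\dim K_i\ge2$ for all $i$. Since $3\omega>9$, the tight indexes have weight greater than $2$. Thus $d_P=m+1>4$, that is, $m\ge4$. Consider the graph on $P$ formed by the matchings of all tight indexes. The affine dependencies of $P$ form a space of dimension $2m-1-d_P=m-2$. Reducing a dependency modulo a tight $K_i$ shows that its coefficients at two matched points are opposite. So it is determined by one coefficient in each connected component, and there are at least $m-2$ components.

Some component $J$ therefore has at most $2m/(m-2)\le4$ points. Every tight $K_i$ meets $W_J$ nontrivially, which forces $d_J>2$. So $J$ consists of four affinely independent points. Then every tight $K_i$ meets $W_J$ in dimension at least $2$, and the tight indexes have weight at most $3/2$. This is a contradiction.

\textit{The case $k=2$, $m\in\{2,3\}$.}
We use a simple observation. If six points on a sphere fall into at most three classes modulo each of two different lines, then they lie in an affine plane. Indeed, no three of them are collinear, so the two lines define two disjoint perfect matchings, and these form a $6$-cycle.

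If $m=3$, at most one point is lonely, so $P$ has at most three classes modulo each $K_i$. Then $2(d_P-2)<d_P$ by~\eqref{design}, and $d_P=3$ by~\eqref{dP}. If $m=2$, then $d_P=3$ directly from~\eqref{dP}. Let $\omega_1$ be the weight of the indexes for which $K_i\cap W_P$ is a line. From $2\omega-\omega_1\le3$ we get $\omega_1>1$, so at least two different lines occur. For $m=3$ this contradicts the observation.

For $m=2$, the four points of $P$ are affinely independent. If $K_i\cap W_P$ is a line, then exactly two of them are congruent and the other two are lonely. So $Q$ has three classes and $\dim K_i\ge d_Q-2$. For all other indexes $\dim K_i\ge2$. Apply~\eqref{design} to $W_Q$. If $d_Q=5$, it gives $2\omega+\omega_1\le5$, and if $d_Q=4$, it gives $2\omega\le4$. Both are false. If $d_Q=3$, then $W_Q=W_P$, and the observation applies to the six points of $Q$. This last contradiction proves Proposition~\ref{prop:local}.
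\end{proof}

\subsection{Lower Bound on $R^{(A)}(s,q)$ for Even $s\ge6$}\label{sec:long}

\begin{theorem}\label{th:lowerA}
For every even $s\ge6$ and $q\to\infty$, we have $R^{(A)}(s,q)\ge\frac2s\ln q\,(1+o(1))$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:lowerA}]
The construction works for all $k\ge2$, and we shall use it again for $k=2$. Fix $\eps\in(0,1/10)$. Choose $n\ge4b^3/\eps^3$ so large that $r\eq\lfloor(1-3\eps)n/k\rfloor$ is positive and
\begin{equation}\label{param}
(1-\eps)n>k(r+c).
\end{equation}
Fix $G$ as in Lemma~\ref{lem:generic}. Given a large $q$, take the largest $g$ with $q_0^n\le q$. By~\eqref{innersize}, $\ln|\C|\ge\frac rn\ln q\,(1+o(1))$ as $q\to\infty$.

By~\cite{mss15}, for infinitely many $N$ there is an $n$-regular bipartite graph with $N$ vertices on each side whose biadjacency matrix has second singular value at most $2\sqrt{n-1}$. Number the edges at each vertex by $[n]$. The greedy algorithm gives an \textit{outer code} in $\C^N$ with minimum distance greater than $\eps N$ and size
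$$
t\ge2^{-N}|\C|^{(1-\eps)N}.
$$
An outer codeword places an inner codeword at every left vertex. Send the $i$th row of this inner codeword along the $i$th edge of that vertex, and treat the $n$ rows arriving at a right vertex as one symbol. This yields a $q$-ary code $X$ of length $N$ and size $t$, with
\begin{equation}\label{rate}
\frac{\ln t}N\ge(1-\eps)\frac rn\ln q\,(1+o(1)),
\end{equation}
where the term $o(1)$ does not depend on $N$.

Let $Q\subseteq X$ and $|Q|\le2s$. Each right vertex partitions $Q$ according to equality of symbols. Let $\mu(\pi)$ be the fraction of right vertices that give the partition $\pi$. The \textit{template of $Q$} is the list in which each $\pi$ is repeated $\max\{0,\lceil(\mu(\pi)-\eps/b)n\rceil\}$ times. Only partitions with $\mu(\pi)>0$ occur in it. A family of partitions of total $\mu$-measure $\theta$ accounts for at least $(\theta-\eps)n$ indexes.

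This template is faithful. To see this, let $n_v(\pi)$ be the number of neighbors of a left vertex $v$ that give $\pi$. The singular value bound implies
$$
\sum_v\big(n_v(\pi)-\mu(\pi)n\big)^2\le4nN.
$$
So all but at most $4b^3N/(\eps^2n)\le\eps N$ left vertices satisfy $n_v(\pi)\ge(\mu(\pi)-\eps/b)n$ for every $\pi$. The inner codewords at any such vertex form a realization of the template. Two different outer codewords differ at more than $\eps N$ left vertices, and hence at one of these.

If $E_1,E_2$ is a bad pair in $X$, then by~\eqref{param} the template of $E_1\cup E_2$ satisfies the hypotheses of Proposition~\ref{prop:local}. So for $s\ge6$ the code $X$ has no bad pair. It remains to use~\eqref{rate}, with $\eps$ small and $n$ large.
\end{proof}

\subsection{Lower Bound on $R^{(A)}(4,q)$}\label{sec:four}

The following example shows where the exception in Proposition~\ref{prop:local} comes from.

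\begin{exmp}
Split the rows into three blocks. Suppose that a linear code contains independent words $u_1,u_2,u_3$, where $u_j$ vanishes on the $j$th block. Then $\{0,\,u_1+u_2,\,u_1+u_3,\,u_2+u_3\}$ and $\{u_1,\,u_2,\,u_3,\,u_1+u_2+u_3\}$ form a bad pair.
\end{exmp}

We remove the exceptional pairs by appending random symbols, at some cost in rate.

\begin{theorem}\label{th:four}
As $q\to\infty$, we have $R^{(A)}(4,q)\ge\frac49\ln q\,(1+o(1))$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:four}]
Let $X$ be the code of Section~\ref{sec:long} for $k=2$. By Proposition~\ref{prop:local}, each of its bad pairs consists of disjoint sets. Since $(1/2-\eps)n\ge r$, the code has two further properties.
\begin{enumerate}
\item[(a)] Two different codewords agree in at most $N/2$ rows.
\item[(b)] For three different codewords $p,p',z$, at least one of $p,p'$ agrees with some other member of the triple in at most $N/2$ rows.
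\end{enumerate}
Property (a) follows from the faithfulness of the template of a pair. For (b), take a realization of the template of $\{p,p',z\}$ that separates $p$ from $p'$, and apply Lemma~\ref{lem:wall}. Up to exchanging $p$ and $p'$, a nonzero vector of $W$ vanishes at all indexes where $p$ shares a class with $z$. It also vanishes where $p$ shares a class with $p'$. So there are fewer than $r$ such indexes in total, which gives (b).

List the eight codewords of a bad pair $E_1,E_2$ as $p_1,\dots,p_8$ in the following way. Let $w_j$ be the fraction of rows in which $p_j$ agrees with at least one earlier codeword. Choose $p_1,p_2$ to maximize $w_2$, and then choose each next $p_j$ to maximize $w_j$. Put $\sigma_j=w_2+\dots+w_j$ and $\delta_j=\max\{1/2-w_j,0\}$. We claim that
\begin{equation}\label{deficit}
\delta_2+\dots+\delta_8\le1/2.
\end{equation}

Clearly $w_2\ge1/4$, and $w_2\le1/2$ by (a). By the maximality of $w_2$, each of $p_1,p_2$ agrees with another member of $\{p_1,p_2,p_3\}$ in at least $w_3N$ rows. So $w_3\le1/2$ by (b). The greedy choice also gives $w_4\le w_3+w_2=\sigma_3$.

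Suppose that $a\ge j/2$ of the first $j$ codewords lie in $E_1$; the other case is symmetric. On average over the rows, these $j$ codewords show $j-\sigma_j$ different symbols. At most $j-a$ of those symbols are shown by the listed members of $E_2$. The rest must be shown by its $4-j+a$ unlisted members. Hence $w_{j+1}\ge(a-\sigma_j)/(4-j+a)$, which for $j\le4$ is nondecreasing in $a$. Thus
$$
w_3\ge\frac{1-\sigma_2}3,\qquad w_4\ge\frac{2-\sigma_3}3,\qquad w_5\ge\frac{2-\sigma_4}2.
$$
For $5\le j\le7$, at most one member of $E_1$ is unlisted, and some member of $E_2$ is unlisted. Then $w_{j+1}\ge1/2$ by (a), so $\delta_6=\delta_7=\delta_8=0$.

It follows that $y\eq\sigma_3-1/2$ is nonnegative, and that
$$
\delta_2+\delta_3=\tfrac12-y,\qquad\delta_4\le\tfrac y3,\qquad\delta_5\le\tfrac12\max\{\sigma_4-1,0\}.
$$
If $\delta_4>0$, then $\sigma_4<1+y$ and $\delta_5\le y/2$. If $\delta_4=0$, then $\sigma_4\le2\sigma_3=1+2y$ and $\delta_5\le y$. In both cases~\eqref{deficit} holds.

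There are at most $b^N$ ways to prescribe which of $p_1,\dots,p_8$ agree in each row. Fix one of them. Given the earlier codewords, $p_j$ is known in $w_jN$ rows, so by (a) there are at most $q^{\delta_jN+1}$ choices for it. By~\eqref{deficit}, the code has at most $\binom84b^Nt\,q^{N/2+7}$ bad pairs.

Now append to every symbol of every codeword an independent uniform symbol from an alphabet of size $q_1=\lceil8b^{1/4}q^{1/8}\rceil$. No new bad pair appears. An old one stays bad with probability at most $(4/q_1)^{4N}\le(16b\sqrt q)^{-N}$. For large $N$ the expected number of remaining bad pairs is less than $t/2$. Deleting one codeword from each of them leaves a $4$-separable code of size at least $t/2$ over an alphabet of size $qq_1=q^{9/8+o(1)}$. By~\eqref{rate}, the coefficient of the logarithm of the alphabet size can be made arbitrarily close to $\frac12\cdot\frac89=\frac49$.
\end{proof}

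\section{Open Problems}\label{sec:open}

\textbf{Open Problem 1.} Does Corollary~\ref{cor:A} hold for $s=4$? We have shown only that the coefficient of $\ln q$ lies between $4/9$ and $1/2$.

\textbf{Open Problem 2.} Is $R^{(B)}(s,q)\sim\frac s{2s-1}\ln q$ for every $s$? Corollary~\ref{cor:B} confirms this for powers of two, and for other $s$ it leaves a gap of $O(s^{-3/2})$ in the coefficient. For $s=3$ we have not improved the interval $[3/5,2/3]$ given by~\eqref{oldB}.

\begin{thebibliography}{99}

\bibitem{cw81}
S.~C. Chang and J.~K. Wolf, ``On the $T$-user $M$-frequency noiseless multiple-access channel with and without intensity information,'' \emph{IEEE Trans. Inform. Theory}, vol.~27, no.~1, pp.~41--48, 1981.

\bibitem{dpvs}
A.~G. D'yachkov, N.~A. Polyanskii, I.~V. Vorobyev, and V.~Yu. Shchukin, ``Separable codes for the symmetric multiple-access channel,'' arXiv:1701.06085.

\bibitem{cm11}
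M.~Cheng and Y.~Miao, ``On anti-collusion codes and detection algorithms for multimedia fingerprinting,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, no.~7, pp.~4843--4851, 2011.

\bibitem{gg14}
F.~Gao and G.~Ge, ``New bounds on separable codes for multimedia fingerprinting,'' \emph{IEEE Trans. Inform. Theory}, vol.~60, no.~9, pp.~5257--5262, 2014.

\bibitem{b15}
S.~R. Blackburn, ``Probabilistic existence results for separable codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, no.~11, pp.~5822--5827, 2015.

\bibitem{fr13}
Z.~F\"uredi and M.~Ruszink\'o, ``Uniform hypergraphs containing no grids,'' \emph{Adv. Math.}, vol.~240, pp.~302--324, 2013.

\bibitem{lsz26}
M.~Liu, C.~Shangguan, and C.~Zhang, ``Sharp asymptotic bounds for uniform union-free hypergraphs,'' arXiv:2605.11949.

\bibitem{ygz26}
H.~Yang, Y.~Gu, Y.~Zhang, H.~D.~L. Hollmann, and G.~Kabatiansky, ``On anti-collusion codes with partial traceability for multimedia fingerprinting,'' arXiv:2612.03930.

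\bibitem{lps97}
H.~Lefmann, P.~Pudl\'ak, and P.~Savick\'y, ``On sparse parity check matrices,'' in \emph{Computing and Combinatorics (COCOON 1996)}, Lecture Notes in Comput. Sci., vol.~1090, Springer, 1996.

\bibitem{l05}
H.~Lefmann, ``Sparse parity-check matrices over $GF(q)$,'' \emph{Combin. Probab. Comput.}, vol.~14, 2005.

\bibitem{nv08}
A.~Naor and J.~Verstra\"ete, ``Parity check matrices and product representations of squares,'' \emph{Combinatorica}, vol.~28, pp.~163--185, 2008.

\bibitem{w02}
D.~Wagner, ``A generalized birthday problem,'' in \emph{Advances in Cryptology (CRYPTO 2002)}, pp.~288--303.

\bibitem{b46}
F.~A. Behrend, ``On sets of integers which contain no three terms in arithmetical progression,'' \emph{Proc. Nat. Acad. Sci. USA}, vol.~32, pp.~331--332, 1946.

\bibitem{gj20}
W.~T. Gowers and B.~Janzer, ``Generalizations of the Ruzsa--Szemer\'edi and rainbow Tur\'an problems for cliques,'' arXiv:2003.02754.

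\bibitem{ael95}
N.~Alon, J.~Edmonds, and M.~Luby, ``Linear time erasure codes with nearly optimal recovery,'' in \emph{Proc. 36th IEEE Symp. Foundations of Computer Science}, pp.~512--519, 1995.

\bibitem{js25}
F.~G. Jeronimo and N.~Shagrithaya, ``Probabilistic guarantees to explicit constructions: Local properties of linear codes,'' arXiv:2510.06185.

\bibitem{ggh26}
R.~Goyal, V.~Guruswami, and J.-T. Hsieh, ``Explicit constant-alphabet subspace design codes,'' arXiv:2604.15218.

\bibitem{wall}
G.~E. Wall, ``The structure of a unitary factor group,'' \emph{Publ. Math. IH\'ES}, vol.~1, 1959.

\bibitem{mss15}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava, ``Interlacing families I: Bipartite Ramanujan graphs of all degrees,'' \emph{Ann. of Math.}, vol.~182, pp.~307--325, 2015.

\end{thebibliography}

\end{document}
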